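# A short proof that the boundary quotient of a semigroup is co-universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a submonoid of a group. Kakariadis, Katsoulis, Laca and Li proved that the boundary quotient $\partial C^*_\lambda(P)$ is co-universal for the equivariant constructible representations of $P$, and for the equivariant C\*-covers of the semigroup algebra $\mathcal A(P)$. Sehnem proved that it is the ordinary C\*-envelope. We derive these results from one elementary observation: if a family of contractions extends the left regular representation and satisfies a two-term row inequality, then every \*-polynomial in the family agrees with the regular one on a dense right ideal. The argument also gives a formula for the Šilov ideal of $\mathcal A(P)$ for every cancellative monoid.

## 1. Introduction

Let $P$ be a submonoid of a discrete group $G$, and let $V_p\delta_s=\delta_{ps}$ on $\ell^2(P)$. The $V_p$ generate a C\*-algebra $C^*_\lambda(P)$ and a norm-closed algebra $\mathcal A(P)$. Write
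$$B=\partial C^*_\lambda(P)=C(\partial\Omega)\rtimes_r G$$
for the boundary quotient, and $S_p$ for its canonical generators. Section 2 recalls the definitions.

**Theorem A.**

**(a)** $S$ is an equivariant constructible representation of $P$. For every nonzero equivariant constructible representation $T$, there is a \*-epimorphism $C^*(T)\to B$ with $T_p\mapsto S_p$.

**(b)** The map $V_p\mapsto S_p$ makes $B$ an equivariant C\*-cover of $\mathcal A(P)$. For every C\*-cover $(C,\iota)$, there is a \*-epimorphism $C\to B$ with $\iota(V_p)\mapsto S_p$, and it is equivariant if the cover is. Hence
$$B\cong C^*_{\rm env}(\mathcal A(P),G,\bar\delta)\cong C^*_{\rm env}(\mathcal A(P)).$$

**(c)** If $P$ generates $G$, the following are equivalent, and they imply that $\mathcal A(P)$ is hyperrigid.

1. $P$ is Ore, that is, $pP\cap qP\ne\emptyset$ for all $p,q\in P$.
2. $V_p\mapsto\lambda_p$ extends to a complete isometry $\mathcal A(P)\to C^*_\lambda(G)$.
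3. $\lambda_p\mapsto S_p$ extends to a \*-isomorphism $C^*_\lambda(G)\to B$.

### Known proofs

Parts (a) and (c), and the equivariant part of (b), are the main results of Kakariadis, Katsoulis, Laca and Li [KKLL, Theorems 4.2, 4.4 and 4.6]. They obtained the ordinary envelope when $P$ is Ore or the boundary action is topologically free. Their proof realizes the universal algebra $C^*_s(P)$ and its quotients through Fell bundles and partial crossed products. It also uses the envelope of a cosystem [DKKLL], which rests on Hamana's existence theorem.

Sehnem [S22, Corollary 5.4] obtained the ordinary envelope for all $P\subseteq G$. She also proved (a) for equivariant representations that merely respect the empty constructible ideal. Her proof uses the covariance algebras of product systems [S19] and constructs a conditional expectation on the envelope.

Katsoulis [K] gave another proof of (a), in his work on Fell absorption for semigroups. Brix, Bruce and Dor-On [BBD] gave a shorter proof of Sehnem's envelope theorem. They extend Katayama duality to operator algebras and deduce that normal coactions extend to the envelope. Using étale groupoids, they also treat cancellative right LCM monoids.

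### What is new

Theorem A is known, and the main contribution here is its proof. Call a family $T=(T_p)_{p\in P}$ of contractions on a Hilbert space $K\supseteq\ell^2(P)$ **admissible** if $T_p|_{\ell^2(P)}=V_p$ for all $p$, and
$$T_pT_p^*+T_qT_q^*\le 1\qquad\text{whenever } pP\cap qP=\emptyset. \tag{O}$$

**Theorem B.** If $T$ is admissible, there is a \*-epimorphism $C^*(T)\to B$ with $T_p\mapsto S_p$.

Section 3 proves this from the definitions in three short lemmas. Parts (a), (b) and (c) then follow by applying it to a GNS representation, a Stinespring dilation and the regular representation of $G$, respectively.

The proofs of (b) described above start with an abstract envelope, give it a grading, and then identify it. We construct the map onto $B$ directly, by a norm inequality. We therefore need no existence theorem for either envelope, no covariance algebra, no duality theorem, no groupoid model and no structure theory of $C^*_s(P)$. The outside inputs are the basic properties of reduced crossed products and two textbook facts about completely positive maps, all stated below.

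There are two by-products, which to my knowledge are new:

- In (a), constructibility can be replaced by the single condition that $T_p^*T_q=0$ whenever $pP\cap qP=\emptyset$.
- The Šilov ideal has an explicit description for every cancellative monoid (Theorem C).

We do not reprove the general product-system and coaction theorems of [S22, BBD], or the identifications of universal algebras in [KKLL, §3]. None of them is needed.

**Sources of ideas.** Dense right ideals are an infinite analogue of the finite foundation sets that go back to [CL]. Testing polynomials on well-chosen parts of the Fock space is central to Sehnem's work [S19, S22], and the state in Lemma 4(i) is a scalar version of an argument in [S22, §3]. The minimality half of Lemma 2 adapts Li's argument in [CELY, §5.7]. Using rigidity of dilations to find envelopes follows Arveson and Dritschel–McCullough [DM].

## 2. Definitions

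**Polynomials.** A *polynomial* $f$ is an element of the free unital \*-algebra on symbols $v_p$, $p\in P$. Its value at a family $T$ is $f(T)$. A *word* is a product of letters $v_p$ and $v_p^*$. Its *degree* is the corresponding product of the elements $p$ and $p^{-1}$ in $G$.

A *right ideal* is a set $X\subseteq P$ with $XP\subseteq X$. By induction on length, each word $w$ of degree $g$ has an associated right ideal $X_w$ such that
$$w(V)\delta_s=\delta_{gs}\quad(s\in X_w),\qquad w(V)\delta_s=0\quad(s\notin X_w).$$
The sets $X_w$ and $\emptyset$ are the *constructible* right ideals.

**Representations and covers.** An isometric representation $T$ of $P$ is *constructible* if there are projections $e_X$, with $e_\emptyset=0$, such that $w(T)=e_{X_w}$ for every word of degree $e$. These are the defining relations of $C^*_s(P)$ [L12].

A family $T$ is *equivariant* if $T_p\mapsto T_p\otimes u_p$ extends to a \*-homomorphism $C^*(T)\to C^*(T)\otimes C^*(G)$. This map is then a coaction. For $T=V$ it is denoted $\bar\delta$.

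A *C\*-cover* of $\mathcal A(P)$ is a completely isometric homomorphism $\iota$ into a C\*-algebra $C$ generated by its range. It is *equivariant* if the family $\iota(V_p)$ is. The *C\*-envelope* is a cover onto which every cover maps by a \*-homomorphism fixing $\mathcal A(P)$. The same definition with equivariant covers and maps gives $C^*_{\rm env}(\mathcal A(P),G,\bar\delta)$.

**The boundary** [L17]. Let $C(\Omega)\subseteq\ell^\infty(P)$ be the C\*-algebra generated by the projections $1_{X_w}=w(V)^*w(V)$. It is the closed span of the $w(V)$ of degree $e$. Evaluation at $s\in P$ is a point $\hat s\in\Omega$. For $D\subseteq P$, let $\overline D$ be the closure of $\{\hat s:s\in D\}$. The diagonal map
$$E:C^*_\lambda(P)\to C(\Omega),\qquad E(x)(\hat s)=\langle x\delta_s,\delta_s\rangle,$$
fixes the words of degree $e$ and kills all other words.

The group $G$ acts partially on $\Omega$. The domain of $\theta_g$ is the union of the clopen sets $U_w=\{\chi:\chi(1_{X_w})=1\}$ over words $w$ of degree $g$. On $U_w$,
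$$\theta_g(\chi)(d)=\chi\big(w(V)^*\,d\,w(V)\big).$$
Thus $\theta_g(\hat s)=\widehat{gs}$ for $s\in X_w$, and $\theta_p$ is defined everywhere for $p\in P$. The *boundary* $\partial\Omega$ is the smallest nonempty closed invariant subset of $\Omega$. Lemma 2 reproves its existence.

**The boundary quotient.** Like any reduced partial crossed product [E, QR], the algebra $B=C(\partial\Omega)\rtimes_rG$ has the following properties:

- It is densely spanned by monomials $d[g]$, with $d\in C_0(\partial\Omega\cap\operatorname{ran}\theta_g)$.
- It has a faithful conditional expectation $E_\partial:\sum d_g[g]\mapsto d_e$.
- It has a dual coaction $d[g]\mapsto d[g]\otimes u_g$.

Put $S_p=1_{pP}|_{\partial\Omega}[p]$. The rules for products and adjoints of monomials give, by induction on the length of $w$,
$$w(S)=\big(w(V)w(V)^*\big)\big|_{\partial\Omega}\,[\deg w].$$
Hence $S$ is an equivariant constructible representation that generates $B$, and
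$$E_\partial(f(S))=E(f(V))|_{\partial\Omega}\qquad\text{for every polynomial } f. \tag{1}$$

## 3. Proof of Theorem B

A right ideal $D$ is **dense** if it meets $sP$ for every $s\in P$. For a right ideal $X$, put
$$X^\perp=\{s\in P:sP\cap X=\emptyset\}.$$
This is a right ideal, and $X\cup X^\perp$ is dense. If $D$ and $D_1$ are dense right ideals and $p\in P$, then the following right ideals are also dense.

- $D\cap D_1$. Given $s$, choose $t\in sP\cap D$ and then a point of $tP\cap D_1$.
- $p^{-1}D=\{s:ps\in D\}$. Indeed, $D$ meets $psP$ for every $s$.
- $pD\cup(pP)^\perp$. If $s\notin(pP)^\perp$, choose $t$ with $pt\in sP$ and then $r$ with $tr\in D$. Then $ptr\in sP\cap pD$.

**Lemma 1.** Let $T$ be admissible. For every polynomial $f$ and every dense right ideal $D$, there is a dense right ideal $D'$ such that
$$f(T)\xi=f(V)\xi\in\ell^2(D)\qquad\text{for all }\xi\in\ell^2(D').$$

*Proof.* The polynomials for which this holds for every $D$ form a unital algebra. For a sum, intersect the two ideals. For a product $fh$, choose $D'$ for $(f,D)$ and then $D''$ for $(h,D')$. So it suffices to treat the letters.

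For $v_p$, take $D'=p^{-1}D$.

For $v_p^*$, take $D'=pD\cup(pP)^\perp$. The contraction $T_p$ preserves the norm of each $\delta_t$, so $T_p^*T_p\delta_t=\delta_t$. That is,
$$T_p^*\delta_{pt}=\delta_t=V_p^*\delta_{pt}\qquad(p,t\in P).$$
This handles $pD$, and it also shows that $T_s^*\delta_s=\delta_e$ for every $s$. For $s\in(pP)^\perp$, condition (O) now gives
$$\|T_p^*\delta_s\|^2\le 1-\|T_s^*\delta_s\|^2=0.$$
Hence $T_p^*\delta_s=0=V_p^*\delta_s$. ∎

The family $V$ is itself admissible. The next two lemmas use Lemma 1 only for $T=V$.

**Lemma 2.** $\partial\Omega=\bigcap_D\overline D$, where $D$ runs over the dense right ideals.

*Proof.* Call the intersection $Y$. It is closed. It is nonempty by compactness, since finite intersections of dense right ideals are dense.

*$Y$ is invariant.* Let $w$ have degree $g$, let $\chi\in Y\cap U_w$, and let $D$ be a dense right ideal. Lemma 1 gives a dense right ideal $D'$ with $g(D'\cap X_w)\subseteq D$. Write $\chi$ as the limit of a net $\hat s_i$ with $s_i\in D'$. Eventually $s_i\in X_w$, so $\theta_g(\chi)=\lim\widehat{gs_i}\in\overline D$.

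*$Y$ lies in every nonempty closed invariant set.* A basic neighbourhood $U$ of $\chi\in Y$ consists of the characters that agree with $\chi$ on finitely many projections $1_{X_i}$, with $X_i$ constructible. The right ideal $\bigcap_i(X_i\cup X_i^\perp)$ is dense, so it contains some $s$ with $\hat s\in U$. Each $1_{X_i}$ is constant on $sP$, which gives
$$V_s^*1_{X_i}V_s=\chi(1_{X_i})1.$$
Thus $\theta_s(\Omega)\subseteq U$, and $U$ meets every nonempty invariant set. ∎

**Lemma 3.** For every polynomial $f$ and every dense right ideal $D$,
$$\|f(S)\|\le\big\|f(V)|_{\ell^2(D)}\big\|.$$

*Proof.* Let $c$ be the right-hand side, and put $b=c^2-f(S)^*f(S)$. Given a polynomial $h$, let $k=h^*(c^2-f^*f)h$. Lemma 1 gives a dense right ideal $D'$ with $h(V)\delta_s\in\ell^2(D)$ for all $s\in D'$. For these $s$,
$$E(k(V))(\hat s)=c^2\|h(V)\delta_s\|^2-\|f(V)h(V)\delta_s\|^2\ge0.$$
By Lemma 2 and continuity, $E(k(V))\ge0$ on $\partial\Omega$. By (1), this says that $E_\partial(y^*by)\ge0$ for $y=h(S)$. By density, the same holds for all $y\in B$.

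Take $y=b_-$, the negative part of $b$. Then $E_\partial(b_-^3)\le0$, and faithfulness gives $b_-=0$. So $b\ge0$. ∎

**Proof of Theorem B.** Given $f$, Lemma 1 provides a dense right ideal $D$ such that $f(T)$ and $f(V)$ agree on $\ell^2(D)$. By Lemma 3,
$$\|f(S)\|\le\big\|f(V)|_{\ell^2(D)}\big\|\le\|f(T)\|.$$
Hence $f(T)\mapsto f(S)$ is well defined and extends to the required \*-epimorphism. ∎

## 4. Proof of Theorem A

We use two textbook facts [P, Chapters 3, 4 and 7].

- **Arveson–Stinespring.** A unital completely contractive map from a unital subalgebra of a C\*-algebra $C$ into $\mathcal B(H)$ is the compression to $H$ of a unital \*-representation of $C$ on some $K\supseteq H$.
- **Multiplicative domains.** If a unital completely positive map sends each member of a set of unitaries to a unitary, then it is multiplicative on the C\*-algebra they generate.

**Lemma 4.** In each of the following cases, $C^*(T)$ has a \*-representation $\pi$ such that the family $\pi(T_p)$ is admissible.

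(i) $T$ is a nonzero equivariant isometric representation, and $T_p^*T_q=0$ whenever $pP\cap qP=\emptyset$.

(ii) $T_p=\iota(V_p)$ for a C\*-cover $(C,\iota)$ of $\mathcal A(P)$.

*Proof.* (i) Condition (O) holds because the two range projections are orthogonal. Let $\gamma$ be the coaction, $\psi$ any state of $C^*(T)$, and $\tau$ the canonical trace of $C^*(G)$. The state $\varphi=(\psi\otimes\tau)\circ\gamma$ satisfies
$$\varphi(T_s^*T_t)=\psi(T_s^*T_t)\,\tau(u_{s^{-1}t})=\begin{cases}1,&s=t,\\0,&s\ne t.\end{cases}$$
So in its GNS representation $(\pi,\xi)$, the vectors $\pi(T_s)\xi$ are orthonormal. Identify them with the $\delta_s$. Then $\pi(T_p)\delta_s=\delta_{ps}$.

(ii) If $pP\cap qP=\emptyset$, the row $[V_p\ \ V_q]$ is a contraction. Hence so is $[T_p\ \ T_q]$, which is (O).

The contractive idempotent $\iota(1)$ is a projection, and therefore the unit of $C$. Apply Arveson–Stinespring to $\iota^{-1}$. This gives a representation $\pi$ of $C$ on $K\supseteq\ell^2(P)$ such that $\pi(T_p)$ compresses to $V_p$. A contraction that compresses to an isometry extends that isometry, so $\pi(T_p)|_{\ell^2(P)}=V_p$. ∎

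In both cases, composing $\pi$ with the map of Theorem B gives a \*-epimorphism
$$C^*(T)\to B,\qquad T_p\mapsto S_p. \tag{2}$$

**Proof of (a).** We saw in Section 2 that $S$ is equivariant and constructible. Let $T$ be any nonzero representation with these properties. If $pP\cap qP=\emptyset$, then $T_pT_p^*T_qT_q^*=e_\emptyset=0$, so $T_p^*T_q=0$. Thus Lemma 4(i) applies, and (2) is the required map.

**Proof of (b).** Theorem B with $T=V$ gives a \*-epimorphism $\kappa:C^*_\lambda(P)\to B$. Lemma 4(i) with $T=S$ gives a representation $\pi$ of $B$ such that
$$\pi(\kappa(a))|_{\ell^2(P)}=a\qquad(a\in\mathcal A(P)).$$
So $\kappa$ is completely isometric on $\mathcal A(P)$, and $B$ is an equivariant C\*-cover.

For any C\*-cover $(C,\iota)$, Lemma 4(ii) gives the map (2). If the cover is equivariant, this map intertwines the coactions, because it does so on the generators.

**Proof of (c).** $(1\Rightarrow3)$. The unitaries $\lambda_p$ on $\ell^2(G)\supseteq\ell^2(P)$ extend the $V_p$, and (O) is vacuous. Theorem B gives a \*-epimorphism $\rho:C^*_\lambda(G)\to B$. Checking on words shows that $E_\partial(\rho(x))=\tau(x)1$, where $\tau$ is the canonical trace. This trace is faithful on $C^*_\lambda(G)$, so $\rho$ is injective.

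$(3\Rightarrow2)$. This follows from (b).

$(2\Rightarrow1)$. If $pP\cap qP=\emptyset$, then $[V_p\ \ V_q]$ has norm $1$, whereas $[\lambda_p\ \ \lambda_q]$ has norm $\sqrt2$.

Under these conditions the generators $S_p$ are unitary. Suppose a unital completely positive map on $B$ agrees with a unital \*-representation on the $S_p$. Then it is multiplicative, so it equals that representation. This is hyperrigidity. ∎

## 5. The Šilov ideal of a cancellative monoid

This section is not needed for Theorem A. Lemmas 1 and 4(ii) never use the group $G$, and they suffice to compute the envelope without it.

**Theorem C.** Let $P$ be any cancellative monoid. Then
$$\nu(x)=\inf\big\{\,\|x|_{\ell^2(D)}\| : D\text{ a dense right ideal}\,\big\}$$
is a C\*-seminorm on $C^*_\lambda(P)$, and $C^*_\lambda(P)/\ker\nu$ is the C\*-envelope of $\mathcal A(P)$. In other words, $\ker\nu$ is the Šilov ideal.

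*Proof.* Define $\nu_n$ on $M_n(C^*_\lambda(P))$ in the same way, using $\ell^2(D)^n$. It is dominated by the norm. It is a seminorm because dense right ideals are closed under finite intersections.

By Lemma 1, for each dense right ideal $D$, a matrix $y$ of polynomials in $V$ maps some $\ell^2(D')^n$ into $\ell^2(D)^n$. Hence $\nu_n(xy)\le\nu_n(x)\nu_n(y)$, first for such $y$ and then for all $y$ by continuity. Also $\nu_n(x)^2\le\nu_n(x^*x)$, since $\|x\xi\|^2\le\|x^*x\xi\|\,\|\xi\|$. These two inequalities make $\nu_n$ a C\*-seminorm. Its kernel is $M_n(\ker\nu)$, so it induces the norm of $M_n(C^*_\lambda(P)/\ker\nu)$.

Next let $a\in M_n(\mathcal A(P))$, let $D$ be a dense right ideal, and let $\xi\in\ell^2(P)^n$ be supported on a finite set $F\subseteq P$. Choose $r\in\bigcap_{t\in F}t^{-1}D$. By right cancellation, $R\delta_s=\delta_{sr}$ defines an isometry. Acting coordinatewise, it commutes with $a$ and carries $\xi$ into $\ell^2(D)^n$. Therefore
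$$\|a\xi\|=\|aR\xi\|\le\big\|a|_{\ell^2(D)^n}\big\|\,\|\xi\|.$$
So $\nu_n(a)=\|a\|$, and the quotient is a C\*-cover.

Finally, let $(C,\iota)$ be any C\*-cover, and put $T_p=\iota(V_p)$. Lemmas 4(ii) and 1 give $\nu(f(V))\le\|f(T)\|$ for every polynomial $f$. Hence $C$ maps canonically onto the quotient. ∎

When $P\subseteq G$, Theorems A(b) and C give $\|\kappa(x)\|=\nu(x)$ for all $x\in C^*_\lambda(P)$. This describes the kernel of $C^*_\lambda(P)\to\partial C^*_\lambda(P)$ with no exactness assumption on $G$.
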